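\documentclass[11pt]{article}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\top}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\osc}{osc}

\title{A short proof of the geometric-bias bound for eigenspace perturbation under heterogeneous noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
When a low-rank symmetric matrix is perturbed by independent noise with unequal row variances, its leading eigenvectors acquire a deterministic bias. Liu, Wang and Wang recently quantified this effect in the operator and $2\to\infty$ norms. Their proof uses the quadratic vector equation, a local law obtained from a high-moment cumulant expansion, and a contour analysis of the outlier eigenvalues. We give a short real-variable proof of their theorem, with the same numerical constants. Its main step rests on the fact that a resolvent whose columns are divided by their diagonal entries has expectation essentially equal to the identity. The only nonelementary inputs are Talagrand's convex concentration inequality and the Bandeira--van Handel norm bound. The argument also removes several hypotheses and saves logarithmic factors.
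\end{abstract}

\tableofcontents

\section{Introduction and main results}\label{sec:intro}

Many procedures in statistics and network analysis estimate the leading eigenvectors of an unknown matrix from a noisy observation. A basic model is
\[
    \widetilde A=A+E,
\]
with a deterministic low-rank signal $A$ and a centered random noise $E$, both real symmetric of size $n$. The Davis--Kahan theorem \cite{DK} bounds the rotation of an eigenspace by $\|E\|$ divided by a spectral gap. For random $E$, much smaller gaps can be tolerated. Liu, Wang and Wang \cite[Theorem~1]{LWW} proved a bound of this kind for sparse noise with an arbitrary variance profile. It contains a term they call the \emph{geometric bias}, which measures how strongly the row variances of $E$ couple different eigenvectors of $A$.

The purpose of this paper is to prove that theorem more simply. As in \cite{LWW}, we approximate $G(z)=(zI-E)^{-1}$ by a deterministic diagonal matrix and insert the approximation into the eigenvector equation. Each of the three long parts of the original proof is replaced by a short argument.

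First, we use no cumulant expansion. For real $z>\|E\|$, the form $v^\T G(z)v$ is a maximum of affine functions of $E$, so Talagrand's inequality controls its fluctuations. To find its mean, write
\begin{equation}\label{eq:idea}
    G=(I+Y)\diag(G).
\end{equation}
By the Schur complement formula, the $i$th column of $Y$ is \emph{linear} in the $i$th column of $E$. Hence $Y$ has mean zero, apart from the effect of a rare event. Since $\diag(G)$ concentrates, the mean of $G$ is nearly diagonal in operator norm.

Second, we do not solve the quadratic vector equation. The mean of $\diag(G)$ satisfies that equation approximately, and one inequality for its oscillation gives all that is needed.

Third, we do not locate the outlier eigenvalues by counting zeros. The min--max principle gives a one-sided bound on the small matrix $(U^\T GU)^{-1}$, where $U$ holds the signal eigenvectors. This bound is enough to solve the eigenvector equation.

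\bigskip
\noindent\textbf{Roadmap.}
The theorem is stated below, and Section~\ref{sec:related} credits earlier work. Section~\ref{sec:prelim} records the two quoted inequalities and two elementary lemmas, whose proofs are in Appendix~\ref{app:lemmas}. Section~\ref{sec:strategy} states the resolvent estimate. We deduce the theorem from it in Section~\ref{sec:main-proof} and prove it in Section~\ref{sec:iso-proof}.

\bigskip
\noindent\textbf{Notation.}
We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $\|B\|_{2,\infty}=\max_i\|e_i^\T B\|$. The diagonal part of $B$ is $\diag(B)$. If $B$ is diagonal, $\osc(B)=\max_iB_{ii}-\min_iB_{ii}$. Index sets used as subscripts select subvectors and submatrices. The orthogonal group is $\mathbb O(k)$, and $\|X\|_{\psi_2}=\inf\{t>0:\E e^{X^2/t^2}\le2\}$. The letters $C,c$ denote positive absolute constants that may vary, while numbered constants stay fixed.

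\subsection{Top-\texorpdfstring{$k$}{k} eigenspace perturbation}

We follow the notation of \cite{LWW}. Let $A=U\Lambda U^\T$, where $U=(u_1,\dots,u_r)$ has orthonormal columns and the diagonal entries of $\Lambda$ are
\[
    \lambda_1\ge\dots\ge\lambda_{r_+}>0>\lambda_{r_++1}\ge\dots\ge\lambda_r .
\]
Let $\widetilde\lambda_1\ge\dots\ge\widetilde\lambda_n$ be the eigenvalues of $\widetilde A$, with orthonormal eigenvectors $\widetilde u_i$. For $1\le k\le r_+$, put $U_k=(u_1,\dots,u_k)$, $\widetilde U_k=(\widetilde u_1,\dots,\widetilde u_k)$ and $P_{U_k}=U_kU_k^\T$. Recall that $\|\sin\angle(U_k,\widetilde U_k)\|=\|\widetilde U_k-P_{U_k}\widetilde U_k\|$.

The entries $E_{ij}$, $i\le j$, are independent and centered, with variance profile $\Sigma=(\sigma_{ij}^2)$. Set
\[
    R_i=\sum_j\sigma_{ij}^2,\qquad R_{\max}=\max_iR_i,\qquad
    \mathcal R=\diag(R_1,\dots,R_n),\qquad \mathcal V=U^\T\mathcal RU .
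\]
Throughout, $n\ge2$, $D>0$ and $\ell:=(D+8)\log n$. One assumption covers both noise regimes of \cite{LWW}.

\begin{assumption}[Size of the noise entries]\label{ass:noise}
For some $L>0$ and all $i,j$,
\[
    \E E_{ij}^4\le L^4,\qquad \Prob(|E_{ij}|>L)\le 2e^{-\ell},\qquad
    \sqrt{R_{\max}}\ge C_1L\sqrt\ell ,
\]
where $C_1$ is a large enough absolute constant.
\end{assumption}

Let $\delta_k=\lambda_k-\lambda_{k+1}$ if $k<r_+$, and $\delta_k=\lambda_k-3\sqrt{R_{\max}}$ if $k=r_+$. With
\[
    \mathcal J=\{k+1,\dots,r_+\},\quad \mathcal I=[r]\setminus\mathcal J,\quad
    \mathcal N=\{r_++1,\dots,r\},\quad \mathcal K=[r]\setminus\mathcal N,
\]
the geometric bias is
\[
    \mathcal B_k=\frac{10\sqrt k}{\delta_k\lambda_k}\|\mathcal V_{\mathcal J\mathcal I}\|
    +\frac{4\sqrt k}{\lambda_k^2}\|\mathcal V_{\mathcal N\mathcal K}\|
    +\frac{80\sqrt k\,R_{\max}}{\delta_k\lambda_k^3}\osc(\mathcal R).
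\]
An empty block has norm zero.

\begin{theorem}[Top-$k$ eigenspace perturbation]\label{thm:main}
Let Assumption~\ref{ass:noise} hold, and let $M\ge C_2rL\sqrt\ell$, where $C_2$ is a large enough absolute constant. Suppose that $1\le k\le r_+$ and
\begin{equation}\label{eq:gap}
    \lambda_k\ge9\sqrt{R_{\max}},\qquad
    \delta_k\ge30\Big(M+\frac{\osc(\mathcal R)}{\lambda_k}\Big).
\end{equation}
Then, with probability at least $1-n^{-D}$, the following hold.

\textup{(i)} In operator norm,
\begin{equation}\label{eq:op}
    \|\sin\angle(U_k,\widetilde U_k)\|\le\mathcal B_k+10\sqrt k\frac M{\delta_k}+2\frac{\|E\|}{\lambda_k}.
\end{equation}

\textup{(ii)} In the $2\to\infty$ norm,
\begin{equation}\label{eq:row}
    \|\widetilde U_k-P_{U_k}\widetilde U_k\|_{2,\infty}
    \le\|U\|_{2,\infty}\Big(\mathcal B_k+10\sqrt k\frac M{\delta_k}+3\sqrt k\frac{\osc(\mathcal R)}{\lambda_k^2}\Big)
    +3\sqrt k\frac M{\lambda_k},
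\end{equation}
and
\begin{align}
    &\min_{O\in\mathbb O(k)}\|\widetilde U_k-U_kO\|_{2,\infty}
    \le\|\widetilde U_k-P_{U_k}\widetilde U_k\|_{2,\infty}+\|U_k\|_{2,\infty}\|\sin\angle(U_k,\widetilde U_k)\|^2\notag\\
    &\qquad\le4\|U\|_{2,\infty}\Big(\mathcal B_k+20\sqrt k\frac M{\delta_k}+3\sqrt k\frac{\osc(\mathcal R)}{\lambda_k^2}
    +27\frac{R_{\max}}{\lambda_k^2}\Big)+3\sqrt k\frac M{\lambda_k}.\label{eq:aligned}
\end{align}
\end{theorem}

\begin{remark}[Recovering the original statement]
Theorem~1 of \cite{LWW} asserts \eqref{eq:op}--\eqref{eq:aligned} for a specific value $M=M_D$, in two regimes. There $\sigma_{\max}=\max_{i,j}\sigma_{ij}$, $\beta\ge1$ is a moment parameter, $c_0$ is an absolute constant, and $C_0,C'$ are sufficiently large absolute constants.

In the sub-Gaussian regime, $\|E_{ij}\|_{\psi_2}\le K\sigma_{ij}$ and
\[
    \sqrt{R_{\max}}\ge C_0(D+8)K\sigma_{\max}\log n,\qquad
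    M_D=C'(D+6)^{3/2}r\beta K\sigma_{\max}(\log n)^2 .
\]
Take $L=K\sigma_{\max}\sqrt\ell$, and note that $\E E_{ij}^4\le2(K\sigma_{\max})^4\le L^4$. In the bounded regime, $|E_{ij}|\le c_0K\sigma_{\max}$ and
\[
    \sqrt{R_{\max}}\ge C_0(D+8)K\sigma_{\max}\sqrt{\log n},\qquad
    M_D=C'(D+6)rc_0K\sigma_{\max}\log n .
\]
Take $L=c_0K\sigma_{\max}$. In both cases Assumption~\ref{ass:noise} holds and $M_D\ge C_2rL\sqrt\ell$. The signal conditions in \cite{LWW} are
\[
    \lambda_k\ge9\sqrt{R_{\max}}+100\rho,\qquad
    \delta_k\ge\sqrt k\,\big(65\rho+20\osc(\mathcal R)/\lambda_k\big),
\]
with $\rho=10M_D+15\osc(\mathcal R)/\lambda_k$, and they imply \eqref{eq:gap}. Thus Theorem~\ref{thm:main} contains the original theorem.
\end{remark}

\begin{remark}[What is gained]
For fixed $D$, one may take $M$ smaller than $M_D$ by a factor of order $\beta\log n$ in the first regime and $\sqrt{\log n}$ in the second. The gap condition has no factor $\sqrt k$. The restrictions $\lambda_1\le R_{\max}^3$ and $R_{\max},\sigma_{\max}^{-1}\le n^{100}$ of \cite{LWW} are not needed.
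\end{remark}

\section{Related literature}\label{sec:related}

\paragraph{Perturbation bounds for random noise.}
The closest work is \cite{LWW}, which contains the only earlier proof of the theorem that we know. That proof takes up Sections~5--9 and Appendices~A--E.1 there, and builds on the Gaussian results of O'Rourke, Vu and Wang \cite{OVW} and Wang \cite{Wang24}. We keep its framework: the resolvent form of the eigenvector equation, the separate treatment of $\mathcal J$, $\mathcal N$ and the null space of $A$, and the subtraction of multiples of the identity so that only oscillations remain. The truncation and the grid in $z$ are standard and are also used there. The same paper proves a local law for complex $z$, individual outlier locations and row-adaptive refinements, which we neither use nor reprove.

\paragraph{Isotropic laws and concentration.}
Isotropic local laws that reach into the spectrum have been proved by high-moment resolvent expansions \cite{BEKYY} and by cumulant expansions \cite{HKR}. The quadratic vector equation is studied in \cite{AEK}. Away from the spectrum, it is classical to treat the fluctuations and the mean separately. Guionnet and Zeitouni \cite{GZ} applied Talagrand's inequality to spectral statistics. Louart \cite{Lou} applied it, through a power series, to sample covariance resolvents conditioned on a norm bound. Shmalo \cite{Shm} concentrates bilinear forms of a resolvent under a logarithmic Sobolev hypothesis. The device of extending a function convexly from a likely set appears, for instance, in \cite{Ada}.

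Our treatment of the mean has two precedents. The centering of the linear term in the Schur formula is a standard way to bound individual off-diagonal entries of $\E G$; see, for example, \cite{Aug}. For Gram matrices, Louart, Liao and Couillet \cite{LLC} estimate an expected resolvent in operator norm through the largest entry of a random diagonal matrix. The factorization \eqref{eq:idea} joins these ideas in a form that is unaffected by sparsity or by the variance profile.

\paragraph{Finite-rank deformations.}
Reducing an outlier problem to the matrix $U^\T GU$ is standard \cite{BGN,KY}. Our min--max step is a form of the classical inertia principle for Schur complements, and the block estimate that follows it is a Davis--Kahan argument in dimension $r$. Outliers under inhomogeneous noise are also studied in \cite{BCSvH} and, for equal row variances, in the recent paper \cite{GHLZ}. The latter proves limit theorems by polynomial isotropic laws and zero counting.

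\section{Deterministic estimates and preliminary bounds}\label{sec:prelim}

We quote two published results.

\medskip
\noindent\textbf{Convex concentration} (Talagrand \cite{Tal}; see \cite[Theorem~5.2.16]{Ver}). Let $X$ be a random vector with independent coordinates in $[-L,L]$. If $f$ is convex and $a$-Lipschitz in the Euclidean norm, then
\begin{equation}\label{eq:tal}
    \|f(X)-\E f(X)\|_{\psi_2}\le CaL .
\end{equation}

\noindent\textbf{Norm bound} (Bandeira and van Handel \cite[Corollary~3.12 and Remark~3.13]{BvH}). Let $X$ be a symmetric $n\times n$ matrix whose entries on and above the diagonal are independent, centered and bounded by $L$. If $\sum_j\E X_{ij}^2\le1$ for every $i$, then
\begin{equation}\label{eq:bvh}
    \Prob(\|X\|\ge2.9+t)\le ne^{-ct^2/L^2}\qquad(t\ge0).
\end{equation}
Here $2.9$ stands for any fixed constant above $2\sqrt2$. The same bound is used in \cite{LWW}.

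\medskip
The first lemma describes approximate solutions of the quadratic vector equation. The second reduces matters to bounded entries.

\begin{lemma}[Oscillation of an approximate solution]\label{lem:osc}
Let $R_{\max}\le1$ and $z\ge6$. Suppose that $\Phi=\diag(\phi_1,\dots,\phi_n)$ satisfies $0<\phi_i\le2/z$ and
\begin{equation}\label{eq:approx}
    \Big|\phi_i-\frac1z-\frac{\phi_i(\Sigma\phi)_i}z\Big|\le\eta\qquad(i\in[n]).
\end{equation}
Then $\min_i\phi_i\ge1/z-\eta$ and $\osc(\Phi-\mathcal R/z^3)\le18\osc(\mathcal R)/z^5+3\eta$.
\end{lemma}

\begin{lemma}[Truncation]\label{lem:trunc}
Let Assumption~\ref{ass:noise} hold with $R_{\max}=1$. Then $n^{-1/2}\le L\le1/20$. Moreover, there is a symmetric matrix $\widehat E$ with independent centered entries bounded by $2L$, whose row variances satisfy $0\le R_i-\widehat R_i\le L$, such that with probability at least $1-3n^2e^{-\ell}$,
\begin{equation}\label{eq:trunc}
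    \|E\|\le3,\qquad\|\widehat E\|\le3,\qquad\|E-\widehat E\|\le L .
\end{equation}
\end{lemma}

\section{Proof strategy and technical input}\label{sec:strategy}

Theorem~\ref{thm:main} is unchanged when $A$, $E$, $L$ and $M$ are multiplied by the same positive number. We may therefore assume that $R_{\max}=1$, and we write $\omega:=\osc(\mathcal R)$. Probability enters only through the following estimate.

\begin{theorem}[Isotropic law on the real axis]\label{thm:iso}
Let Assumption~\ref{ass:noise} hold with $R_{\max}=1$, and put $m=C_3L\sqrt\ell$ for a large enough absolute constant $C_3$. There are deterministic diagonal matrices $\Phi(z)=\diag(\phi_i(z))$, $z\ge6$, with the following properties.

\textup{(i)} For every $z\ge6$,
\[
    \min_i\phi_i(z)\ge\frac1z-\frac m{z^2},\qquad
    \osc\Big(\Phi(z)-\frac{\mathcal R}{z^3}\Big)\le\frac{18\omega}{z^5}+\frac m{z^2}.
\]

\textup{(ii)} Fix at most $2n^2$ pairs $(v,w)$ of unit vectors. With probability at least $1-n^{-D}$, we have $\|E\|\le3$ and
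\[
    |v^\T(G(z)-\Phi(z))w|\le\frac m{z^2}\qquad\text{for all these pairs and all }z\ge6 .
\]
\end{theorem}

We apply this at $z=\widetilde\lambda_s$ for $s\le k$. The vector $x=U^\T\widetilde u_s$ solves $Fx=\Lambda x$, where $F=(U^\T G(z)U)^{-1}$. Theorem~\ref{thm:iso} shows that the eigenvalues of $F$ lie within $\delta_k/2$ of each other, and min--max shows that the largest is at least $\lambda_k$. Hence $F-\Lambda$ is positive definite on the coordinates beyond $k$, and we can solve for those coordinates of $x$. The bias comes from the off-diagonal blocks of $F$.

\section{Proof of the main perturbation bounds: Theorem~\ref{thm:main}}\label{sec:main-proof}

Take $C_2=2C_3$ and work on the event of Theorem~\ref{thm:iso} for the pairs $(u_a,u_b)$ and $(e_i,u_a)$, where $a,b\in[r]$ and $i\in[n]$. Write $\lambda=\lambda_k$ and $\delta=\delta_k$, so that $\delta\le\lambda$.

Fix $s\le k$ and put $z=\widetilde\lambda_s$. Weyl's inequality gives $z\ge\lambda-3\ge\max\{6,2\lambda/3\}$. Thus $M\le\lambda/30\le z/20$ by \eqref{eq:gap}. Let $G=G(z)$, $\Phi=\Phi(z)$ and $\varepsilon=M/(2z^2)$. Since $\varepsilon\ge rm/z^2$, Theorem~\ref{thm:iso} yields
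\begin{gather}
    \|U^\T(G-\Phi)U\|\le\varepsilon,\qquad
    \|(G-\Phi)U\|_{2,\infty}\le\varepsilon,\qquad
    \min_i\phi_i\ge\frac1z-\varepsilon,\label{eq:input1}\\
    \osc\Big(\Phi-\frac{\mathcal R}{z^3}\Big)\le\frac{18\omega}{z^5}+\varepsilon,
    \qquad\text{and hence}\qquad
    \osc(\Phi)\le\frac{3\omega}{2z^3}+\varepsilon.\label{eq:input2}
\end{gather}
The matrix $H=U^\T GU$ is positive definite. Set $F=H^{-1}$ and $x=U^\T\widetilde u_s$. The equation $(zI-E)\widetilde u_s=U\Lambda x$ gives $\widetilde u_s=GU\Lambda x$, and so $x=H\Lambda x$. That is,
\begin{equation}\label{eq:eig}
    Fx=\Lambda x,\qquad \widetilde u_s=GUFx .
\end{equation}

\medskip
\noindent\textbf{Step 1. The spectrum of $F$.}
Let $\kappa=20/19$, so that $\kappa^5<3/2$. We claim that
\begin{equation}\label{eq:Fnorm}
    \lambda\le\|F\|\le\kappa z .
\end{equation}
The upper bound holds because $H\succeq(1/z-2\varepsilon)I\succeq(\kappa z)^{-1}I$ by \eqref{eq:input1}. For the lower bound, take $p\in\R^r$ supported on $[k]$ and let $y=GUFp$. Then $U^\T y=p$ and $y^\T(zI-E)y=p^\T Fp$, so
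\[
    y^\T(\widetilde A-zI)y=p^\T(\Lambda-F)p\ge(\lambda-\|F\|)\|p\|^2 .
\]
These vectors $y$ form a $k$-dimensional space. If $\|F\|<\lambda$, the min--max principle would give $\widetilde\lambda_k>z=\widetilde\lambda_s$, which is impossible. This proves \eqref{eq:Fnorm}. In particular $1/z\le\kappa/\lambda$, which we use repeatedly.

The eigenvalues of $H$ lie in an interval of length $\osc(\Phi)+2\varepsilon$. Those of $F$ therefore lie in an interval of length
\[
    \|F\|^2\big(\osc(\Phi)+2\varepsilon\big)\le\frac32\kappa^2\Big(\frac\omega z+M\Big)\le\frac\delta2,
\]
by \eqref{eq:input2} and \eqref{eq:gap}. With \eqref{eq:Fnorm}, this gives
\begin{equation}\label{eq:Flower}
    F\succeq(\lambda-\delta/2)I .
\end{equation}

\medskip
\noindent\textbf{Step 2. The other signal directions.}
Let $S$ be $\mathcal J$ or $\mathcal N$, assumed nonempty, and let $T=[r]\setminus S$. Since $U_S^\T U_T=0$, we may subtract any multiple of the identity from a diagonal matrix $B$ without changing $U_S^\T BU_T$. Thus $\|U_S^\T BU_T\|\le\frac12\osc(B)$. Taking $B=\Phi-\mathcal R/z^3$, we get
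\[
    \|H_{ST}\|\le\frac{\|\mathcal V_{ST}\|}{z^3}+\frac{9\omega}{z^5}+\frac32\varepsilon .
\]
The identity $FH=I$ gives $F_{ST}=-F_{SS}H_{ST}(H_{TT})^{-1}$. Both outer factors have norm at most $\|F\|\le\kappa z$, so
\[
    \|F_{ST}\|\le\frac32\Big(\frac{\|\mathcal V_{ST}\|}\lambda+\frac{9\omega}{\lambda^3}+M\Big).
\]
The rows of $Fx=\Lambda x$ indexed by $S$ read
\[
    (F_{SS}-\Lambda_{SS})x_S=-F_{ST}x_T,\qquad\|x_T\|\le1 .
\]
By \eqref{eq:Flower}, the smallest eigenvalue of $F_{SS}-\Lambda_{SS}$ is at least $\delta/2$ if $S=\mathcal J$, and at least $\lambda/2$ if $S=\mathcal N$. Using $\delta\le\lambda$, we conclude that
\begin{equation}\label{eq:signal}
    \|x_{\mathcal J}\|+\|x_{\mathcal N}\|
    \le\frac{3\|\mathcal V_{\mathcal J\mathcal I}\|}{\delta\lambda}
    +\frac{3\|\mathcal V_{\mathcal N\mathcal K}\|}{\lambda^2}
    +\frac{54\omega}{\delta\lambda^3}+\frac{6M}\delta
    \le\frac\gamma{\sqrt k},
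\end{equation}
where $\gamma:=\mathcal B_k+10\sqrt kM/\delta$.

\medskip
\noindent\textbf{Step 3. The null space of $A$.}
Let $Q=I-UU^\T$. By \eqref{eq:eig}, $Q\widetilde u_s=(GU-UH)Fx$. Because $\Phi$ is diagonal,
\[
    e_i^\T(GU-UH)=e_i^\T(G-\Phi)U+e_i^\T U(\phi_iI-H).
\]
Here $\|\phi_iI-H\|\le\osc(\Phi)+\varepsilon$ and $\|U\|_{2,\infty}\le1$. Hence \eqref{eq:input1}, \eqref{eq:input2} and \eqref{eq:Fnorm} give
\begin{equation}\label{eq:null}
    |e_i^\T Q\widetilde u_s|
    \le\kappa z\Big(\|U\|_{2,\infty}\frac{3\omega}{2z^3}+3\varepsilon\Big)
    \le3\|U\|_{2,\infty}\frac\omega{\lambda^2}+\frac{3M}\lambda .
\end{equation}

\medskip
\noindent\textbf{Step 4. Conclusion.}
Let $U_{>k}=(u_{k+1},\dots,u_r)$ and $Z=U_{>k}^\T\widetilde U_k$. Then
\begin{equation}\label{eq:split}
    \widetilde U_k-P_{U_k}\widetilde U_k=U_{>k}Z+Q\widetilde U_k .
\end{equation}
The bound \eqref{eq:signal} applies to each of the $k$ columns of $Z$, so $\|Z\|\le\gamma$. With \eqref{eq:null}, this proves \eqref{eq:row}. Since $QA=0$, we have $Q\widetilde U_k=QE\widetilde U_k\diag(\widetilde\lambda_1,\dots,\widetilde\lambda_k)^{-1}$. Thus $\|Q\widetilde U_k\|\le2\|E\|/\lambda$, which proves \eqref{eq:op}.

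Finally, let $O$ be the orthogonal factor in a polar decomposition of $U_k^\T\widetilde U_k$. The singular values of this matrix are the cosines of the principal angles. As $1-\cos\theta\le\sin^2\theta$ on $[0,\pi/2]$, we get $\|U_k^\T\widetilde U_k-O\|\le\|\sin\angle(U_k,\widetilde U_k)\|^2$. This gives the first inequality in \eqref{eq:aligned}. The two terms in \eqref{eq:split} have orthogonal ranges and $\|Z\|\le1$, so
\[
    \|\sin\angle(U_k,\widetilde U_k)\|^2\le\|Z\|^2+\|Q\widetilde U_k\|^2\le\gamma+36/\lambda^2 .
\]
Together with \eqref{eq:row}, this gives the second inequality. \qed

\section{Proof of the isotropic law: Theorem~\ref{thm:iso}}\label{sec:iso-proof}

\subsection{Fluctuations and mean for bounded entries}

In this subsection we replace Assumption~\ref{ass:noise} by
\begin{equation}\label{eq:bounded}
    |E_{ij}|\le L\le1,\qquad R_{\max}\le1,\qquad
    \Prob(\Omega^c)\le\frac1n,\quad\text{where }\Omega=\{\|E\|\le3\}.
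\end{equation}
Write $\E_\Omega$ for expectation conditional on $\Omega$. Fix $z\ge6$, let $G=G(z)$, and define
\[
    \Phi=\diag(\phi_1,\dots,\phi_n):=\E_\Omega\diag(G).
\]
On $\Omega$, the eigenvalues of $G$ lie in $[2/(3z),2/z]$. So do the numbers $G_{ii}$ and $\phi_i$.

\begin{lemma}[Fluctuations]\label{lem:fluct}
For unit vectors $v,w$, conditionally on $\Omega$,
\[
    \|v^\T(G-\E_\Omega G)w\|_{\psi_2}\le CL/z^2 .
\]
\end{lemma}

\begin{proof}
By polarization we may take $v=w$. For symmetric $X$, let
\[
    f(X)=\max_{\|y\|\le2/z}\big\{2v^\T y-y^\T(zI-X)y\big\}.
\]
As a function of $(X_{ij})_{i\le j}$, each expression in braces is affine and $4\sqrt2z^{-2}$-Lipschitz. Thus $f$ is convex with the same Lipschitz constant, and $\|f(E)-\E f(E)\|_{\psi_2}\le CL/z^2$ by \eqref{eq:tal}. On $\Omega$, the unconstrained maximizer $y=Gv$ has norm at most $2/z$, so $f(E)=v^\T Gv$. Conditioning on an event of probability at least $1/2$ and then recentering each increase the $\psi_2$ norm by at most a factor $2$, by Jensen's inequality.
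\end{proof}

\begin{lemma}[Mean]\label{lem:mean}
We have $\|\E_\Omega G-\Phi\|\le CL\sqrt{\log n}/z^2$. Moreover, $\Phi$ satisfies \eqref{eq:approx} with $\eta=CL/z^2$.
\end{lemma}

\begin{proof}
Let $E^{(i)}$ be $E$ with row and column $i$ deleted, and let $\Omega_i=\{\|E^{(i)}\|\le3\}$, which contains $\Omega$. On $\Omega_i$, let $G^{(i)}$ be $(zI-E^{(i)})^{-1}$ with a zero row and column inserted in position $i$. With $h_i=Ee_i$, put
\[
    y_i=G^{(i)}h_i,\qquad
    \xi_i=E_{ii}+h_i^\T G^{(i)}h_i-\sum_j\sigma_{ij}^2G^{(i)}_{jj}.
\]
On $\Omega$, the block inversion formula says that
\begin{equation}\label{eq:schur}
    \frac{Ge_i}{G_{ii}}=e_i+y_i,\qquad
    \frac1{G_{ii}}=z-\xi_i-\sum_j\sigma_{ij}^2G^{(i)}_{jj},\qquad
    G_{jj}-G^{(i)}_{jj}=\frac{G_{ij}^2}{G_{ii}} .
\end{equation}

The coordinates of $h_i$ are centered, independent, and independent of $E^{(i)}$. Hence $y_i$ and $\xi_i$ integrate to zero over $\Omega_i$, and their integrals over $\Omega$ are minus their integrals over $\Omega_i\setminus\Omega$. On $\Omega_i$ we have the crude bounds $\|y_i\|\le2\sqrt nL/z$ and $|\xi_i|\le L+nL^2/3\le nL$. Since $\Prob(\Omega^c)/\Prob(\Omega)\le2/n$, it follows that
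\begin{equation}\label{eq:centered}
    \|\E_\Omega y_i\|\le\frac{4L}{z\sqrt n},\qquad|\E_\Omega\xi_i|\le2L .
\end{equation}

Let $Y=(y_1,\dots,y_n)$. The first identity in \eqref{eq:schur} is $G=(I+Y)\diag(G)$, so
\[
    G-\Phi=(I+Y)\big(\diag(G)-\Phi\big)+Y\Phi .
\]
On $\Omega$ we have $\|I+Y\|\le\|G\|\,\|\diag(G)^{-1}\|\le3$. Also $\|\E_\Omega Y\|_F\le4L/z$ by \eqref{eq:centered}. Therefore
\[
    \|\E_\Omega G-\Phi\|\le3\,\E_\Omega\max_i|G_{ii}-\phi_i|+\frac{8L}{z^2}\le\frac{CL\sqrt{\log n}}{z^2},
\]
by Lemma~\ref{lem:fluct} and the usual bound for a maximum of $n$ sub-Gaussian variables.

For the second claim, the third identity in \eqref{eq:schur} gives
\[
    0\le\sum_j\sigma_{ij}^2\big(G_{jj}-G^{(i)}_{jj}\big)\le L^2\frac{(G^2)_{ii}}{G_{ii}}\le L^2\|G\|\le L .
\]
Averaging the second identity and using \eqref{eq:centered}, we get $|\E_\Omega(1/G_{ii})-z+(\Sigma\phi)_i|\le3L$. By Lemma~\ref{lem:fluct},
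\[
    \E_\Omega\Big|\frac1{G_{ii}}-\frac1{\phi_i}\Big|\le\Big(\frac{3z}2\Big)^2\E_\Omega|G_{ii}-\phi_i|\le CL .
\]
Thus $|1/\phi_i-z+(\Sigma\phi)_i|\le CL$. Multiplying by $\phi_i/z\le2/z^2$ gives \eqref{eq:approx}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:iso}}

The matrix $\widehat E$ of Lemma~\ref{lem:trunc} satisfies \eqref{eq:bounded} with $2L$ in place of $L$, because $3n^2e^{-\ell}\le1/n$. Let $\widehat G(z)$ be its resolvent, let $\Omega=\{\|\widehat E\|\le3\}$, and define $\Phi(z)=\E_\Omega\diag(\widehat G(z))$.

Lemmas~\ref{lem:mean} and~\ref{lem:osc} give both inequalities of part (i), with $CL$ in place of $m$ and with the row variances $\widehat R_i$ in place of $R_i$. Restoring $R_i$ changes each side of the second inequality by at most $L/z^3$. This proves (i).

For (ii), apply Lemma~\ref{lem:fluct} to each pair $(v,w)$ at the $n$ points $z=6n/j$, $j\in[n]$. Outside an event of probability at most $3n^2e^{-\ell}+4n^3e^{-\ell}\le n^{-D}$, the bounds \eqref{eq:trunc} hold and
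\begin{equation}\label{eq:grid}
    z^2\big|v^\T\big(\widehat G(z)-\E_\Omega\widehat G(z)\big)w\big|\le CL\sqrt\ell
\end{equation}
for all these pairs and points. To pass to all $z\ge6$, put $t=1/z\in(0,1/6]$ and
\[
    W(t):=z^2\widehat G(z)-zI=\widehat E(I-t\widehat E)^{-1}.
\]
On $\Omega$ we have $\|W'(t)\|=\|W(t)^2\|\le36$. The left side of \eqref{eq:grid} equals $|v^\T(W-\E_\Omega W)w|$, so it is $72$-Lipschitz in $t$. The grid has mesh $1/(6n)$ in $t$, and $12/n\le12L$. Hence \eqref{eq:grid} holds for all $z\ge6$ after increasing $C$.

Finally, $\|G-\widehat G\|=\|G(E-\widehat E)\widehat G\|\le4L/z^2$ by \eqref{eq:trunc}, and $\|\E_\Omega\widehat G-\Phi\|\le CL\sqrt\ell/z^2$ by Lemma~\ref{lem:mean}. Adding the three errors proves (ii). \qed

\appendix

\section{Proofs of Lemmas~\ref{lem:osc} and~\ref{lem:trunc}}\label{app:lemmas}

\subsection{Proof of Lemma~\ref{lem:osc}}

The lower bound on $\phi_i$ is immediate from \eqref{eq:approx}. Let $a=\min_i\phi_i$ and $b=\max_i\phi_i$. Since $R_ia^2\le\phi_i(\Sigma\phi)_i\le R_ib^2$, the numbers $d_i=R_ib^2-\phi_i(\Sigma\phi)_i$ satisfy
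\[
    0\le d_i\le b^2-a^2\le4\osc(\Phi)/z .
\]
By \eqref{eq:approx}, $|b-1/z|\le4/z^3+\eta$, so $|b^2-z^{-2}|\le12/z^4+3\eta/z$. Now rewrite \eqref{eq:approx} as
\[
    \phi_i-\frac{R_i}{z^3}=\frac1z+R_i\,\frac{b^2-z^{-2}}z-\frac{d_i}z+\eta_i,\qquad|\eta_i|\le\eta .
\]
Let $\Delta=\osc(\Phi-\mathcal R/z^3)$ and $\omega=\osc(\mathcal R)\le1$. Taking oscillations over $i$, and using $\osc(\Phi)\le\omega/z^3+\Delta$ and $z\ge6$, we obtain
\[
    \Delta\le\omega\Big(\frac{12}{z^5}+\frac{3\eta}{z^2}\Big)+\frac4{z^2}\Big(\frac\omega{z^3}+\Delta\Big)+2\eta
    \le\frac{16\omega}{z^5}+\frac\Delta9+\frac{25}{12}\eta .
\]
Rearranging gives $\Delta\le18\omega/z^5+3\eta$. \qed

\subsection{Proof of Lemma~\ref{lem:trunc}}

Since $\sigma_{ij}^2\le L^2$, we have $1=R_{\max}\le nL^2$. Also $L\le1/(C_1\sqrt\ell)\le1/20$. Define
\[
    \mu_{ij}=\E\big[E_{ij}\mathbf 1_{\{|E_{ij}|\le L\}}\big],\qquad
    \widehat E_{ij}=E_{ij}\mathbf 1_{\{|E_{ij}|\le L\}}-\mu_{ij},\qquad
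    \tau_{ij}=\E\big[E_{ij}^2\mathbf 1_{\{|E_{ij}|>L\}}\big].
\]
Because $E_{ij}$ is centered, $\mu_{ij}^2\le\tau_{ij}$. By Cauchy--Schwarz, $\tau_{ij}\le L^2(2e^{-\ell})^{1/2}\le2L^2n^{-4}$. Hence the matrix $\mu=(\mu_{ij})$ has $\|\mu\|_F\le L$, and
\[
    0\le R_i-\widehat R_i=\sum_j(\tau_{ij}+\mu_{ij}^2)\le4L^2n^{-3}\le L .
\]
With probability at least $1-2n^2e^{-\ell}$, no entry is truncated, and then $E-\widehat E=\mu$. By \eqref{eq:bvh},
\[
    \Prob(\|\widehat E\|\ge2.95)\le ne^{-c/L^2}\le ne^{-cC_1^2\ell}\le ne^{-\ell}
\]
once $C_1$ is large enough. Outside these two exceptional events, \eqref{eq:trunc} holds, since $2.95+L\le3$. \qed

\begin{thebibliography}{99}

\bibitem{Ada} R.~Adamczak. A note on the Hanson--Wright inequality for random vectors with dependencies. \emph{Electron. Commun. Probab.}, 20, 2015.

\bibitem{AEK} O.~Ajanki, L.~Erd\H{o}s, and T.~Kr\"uger. Quadratic vector equations on complex upper half-plane. \emph{Mem. Amer. Math. Soc.}, 261, 2019.

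\bibitem{Aug} F.~Augeri. On heavy-tail phenomena in some large deviations problems. arXiv:1706.06184, 2017.

\bibitem{BCSvH} A.~S. Bandeira, G.~Cipolloni, D.~Schr\"oder, and R.~van Handel. Matrix concentration inequalities and free probability II. Two-sided bounds and applications. arXiv:2406.11453, 2024.

\bibitem{BvH} A.~S. Bandeira and R.~van Handel. Sharp nonasymptotic bounds on the norm of random matrices with independent entries. \emph{Ann. Probab.}, 44:2479--2506, 2016.

\bibitem{BGN} F.~Benaych-Georges and R.~R. Nadakuditi. The eigenvalues and eigenvectors of finite, low rank perturbations of large random matrices. \emph{Adv. Math.}, 227:494--521, 2011.

\bibitem{BEKYY} A.~Bloemendal, L.~Erd\H{o}s, A.~Knowles, H.-T. Yau, and J.~Yin. Isotropic local laws for sample covariance and generalized Wigner matrices. \emph{Electron. J. Probab.}, 19, 2014.

\bibitem{DK} C.~Davis and W.~M. Kahan. The rotation of eigenvectors by a perturbation. III. \emph{SIAM J. Numer. Anal.}, 7:1--46, 1970.

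\bibitem{GHLZ} R.~Geng, Z.~He, D.-Z. Liu, and G.~Zou. BBP transition for deformed inhomogeneous random matrices. arXiv:2610.24796, 2026.

\bibitem{GZ} A.~Guionnet and O.~Zeitouni. Concentration of the spectral measure for large matrices. \emph{Electron. Commun. Probab.}, 5:119--136, 2000.

\bibitem{HKR} Y.~He, A.~Knowles, and R.~Rosenthal. Isotropic self-consistent equations for mean-field random matrices. \emph{Probab. Theory Related Fields}, 171:203--249, 2018.

\bibitem{KY} A.~Knowles and J.~Yin. The isotropic semicircle law and deformation of Wigner matrices. \emph{Comm. Pure Appl. Math.}, 66:1663--1749, 2013.

\bibitem{LWW} F.~Liu, K.~Wang, and W.~Wang. Geometric bias in eigenspace perturbation under random heterogeneous noise. arXiv:2606.11263, 2026.

\bibitem{Lou} C.~Louart. Sharp bounds for the concentration of the resolvent in convex concentration settings. arXiv:2201.00284, 2022.

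\bibitem{LLC} C.~Louart, Z.~Liao, and R.~Couillet. A random matrix approach to neural networks. \emph{Ann. Appl. Probab.}, 28:1190--1248, 2018.

\bibitem{OVW} S.~O'Rourke, V.~Vu, and K.~Wang. Matrices with Gaussian noise: optimal estimates for singular subspace perturbation. \emph{IEEE Trans. Inform. Theory}, 70, 2024.

\bibitem{Shm} Y.~Shmalo. Mesoscopic rectangular spikes under subspace local laws: outlier values and singular subspaces. arXiv:2608.19594, 2026.

\bibitem{Tal} M.~Talagrand. Concentration of measure and isoperimetric inequalities in product spaces. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 81:73--205, 1995.

\bibitem{Ver} R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, first edition, 2018.

\bibitem{Wang24} K.~Wang. Analysis of singular subspaces under random perturbations. arXiv:2403.09170, 2024.

\end{thebibliography}

\end{document}
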